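\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Imaging bounded measurable conductivities from one interior measurement: uniqueness with inclusions and sharp stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of an isotropic conductivity from one boundary voltage and the magnitude $|J|$ of the current it generates. We prove that, in every dimension, these data determine a bounded measurable conductivity almost everywhere on the set where $|J|>0$. Perfect conductors may occupy an arbitrary measurable set, and nothing is assumed about the zeros of the current. Insulating inclusions are allowed under a topological condition which is both necessary and sufficient. In the absence of inclusions we also find the optimal H\"older exponents of stability for the current, the potential and the conductivity, for all degrees of smoothness from $L^\infty$ to Lipschitz, with no assumption on critical points or level sets.
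\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded Lipschitz domain with connected boundary, filled with a material of isotropic conductivity $\sigma$. A voltage $f$ on $\partial\Omega$ produces a potential $u$ and a current density $J=\sigma\nabla u$. We ask whether $f$ and $a=|J|$ determine $\sigma$, and how stably, when $\sigma$ has no regularity and the body may contain perfect conductors and insulators.

The interior data can be obtained by magnetic resonance \cite{Joy}. Kim, Kwon, Seo and Yoon \cite{KKSY} showed that $|J|$ and the boundary current do not determine $\sigma$. Nachman, Tamasan and Timonov \cite{NTT} used the boundary voltage instead. They observed that $u$ minimizes
\begin{equation}\label{F}
F(v)=\int_\Omega a|\nabla v|\,dx,\qquad v|_{\partial\Omega}=f,
\end{equation}
and proved uniqueness for H\"older conductivities when $a>0$ a.e. Moradifam, Nachman and Tamasan \cite[Theorem 2.1]{MNT} extended this to bodies with inclusions. They assume that $\sigma\in C^\alpha$, that $f\in C^{1,\alpha}$, and that the zero set of $a$ has a special structure. In \cite{MNT2} they obtained uniqueness in $BV$, for a $C^1$ potential and a bounded weight which is continuous outside the inclusions. An anisotropic version of \cite{MNT} is in \cite{HMN}. For weights that need not come from a conductivity, uniqueness holds for positive $a\in C^{1,1}$ and can fail for $a\in C^{1,\alpha}$ \cite{JMN}. Convex duality identifies the current under weak assumptions \cite{MNTim}. The passage from the current to the potential, however, has relied on the regularity of level surfaces, and this is unavailable for $\sigma\in L^\infty$.

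Local H\"older stability, for smoother conductivities whose potentials have no critical points, was proved in \cite{MS} and \cite{MT}. The closest global result is that of Lopez and Moradifam \cite{LM}. For $n=2,3$ they bound the $L^1$ errors in $J$ and $u$ by $C\|a-\tilde a\|_\infty^{1/2}$ and, for $C^2$ conductivities, they prove
\begin{equation}\label{LMest}
\|\sigma-\tilde\sigma\|_{1}\leq C\|a-\tilde a\|_\infty^{1/4}.
\end{equation}
They assume that $a$ is bounded away from zero and, for $u$ and $\sigma$, impose geometric conditions on the level sets. The same exponents and similar hypotheses appear in the recent extension \cite{MO}.

In this paper we remove the regularity assumptions from the uniqueness theorem and find exactly which insulating inclusions it tolerates. We then prove stability estimates with optimal exponents. In particular, the exponent $1/4$ in (\ref{LMest}) improves to $1/3$, in every dimension and for merely Lipschitz conductivities. The proofs do not examine individual level sets. If $v$ is a second minimizer, then $\nabla v$ is parallel to $\nabla u$, as in \cite{NTT,MNT}. Our starting point is that the form $\min\{1,|v-u|\}\,du$ is then closed. Its primitive is a test function for the equation $\nabla\cdot J=0$, and this forces $v=u$ wherever $\nabla u\neq0$.

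\section{Main results}

The insulating inclusions are modelled by a Lipschitz open set $V$, possibly empty, such that $\overline V\subset\Omega$ and $D=\Omega\setminus\overline V$ is connected. We describe the rest of the body by its resistivity $\rho=1/\sigma$, so that the perfect conductors form the set $\{\rho=0\}$. A subscript $f$, as in $H^1_f$, denotes functions on $\Omega$ with trace $f$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$.

\begin{definition}\label{def}
A pair $(f,a)\in H^{1/2}(\partial\Omega)\times L^2(\Omega)$ is \emph{admissible} if there are a set $V$ as above, $0\leq\rho\in L^\infty(D)$, $u\in H^1_f$ and $J\in L^2(\Omega;\R^n)$ such that

(i) $\nabla\cdot J=0$ and $|J|\leq a$ in $\Omega$, and $a=0$ in $V$;

(ii) $\nabla u=\rho J$ in $D$, and $|J|=a$ a.e. on $\{\rho>0\}$.

We say that $(V,\rho,u,J)$ \emph{generates} $(f,a)$, and we put $P=\{x\in D:\nabla u(x)\neq0\}$.
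\end{definition}

Inside $V$ the function $u$ is an arbitrary $H^1$ extension. The definition gives
\begin{equation}\label{ohm}
J\cdot\nabla u=a|\nabla u|\ \hbox{ in }\Omega,\qquad |\nabla u|=\rho a\ \hbox{ in }D.
\end{equation}
It includes the admissible pairs of \cite{MNT} with Lipschitz inclusions. Indeed, on a perfect conductor $U$ the condition imposed there reads $|\int_{\partial U}\sigma\partial_\nu u\,\varphi|\leq\int_Ua|\nabla\varphi|$ for all $\varphi$. By the Hahn--Banach theorem, $\sigma\nabla u$ then has a divergence free extension to $U$ with $|J|\leq a$.

All homology and cohomology groups below have real coefficients. Our condition on $V$ is
\begin{equation}\tag{T}
H^1(\overline D,\partial\Omega;\R)=0.
\end{equation}
Since $\partial\Omega$ is connected, (T) says that restriction from $\overline D$ to $\partial\Omega$ is injective on first cohomology. By Lefschetz duality \cite[Theorem 3.43]{Ha} and excision, the group in (T) is isomorphic to $H_{n-1}(\overline\Omega,\overline V)$. As $H_{n-1}(\Omega)=0$, condition (T) is also equivalent to
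\begin{equation}\label{T2}
H_{n-2}(V)\to H_{n-2}(\Omega)\ \hbox{ is injective}.
\end{equation}
Thus (T) holds if $V=\emptyset$. In the plane it means that $V$ has at most one component, and in a three dimensional ball it means that $V$ has no handles. The inclusions allowed in \cite{MNT2} (finitely many diffeomorphic images of a ball, at most one if $n=2$) satisfy it.

For a weight which is only in $L^2$, we extend $F$ from $H^1_f$ to $L^1(\Omega)$ by relaxation:
\[
\overline F(v)=\inf\{\liminf F(v_k):\ v_k\in H^1_f,\ v_k\to v\hbox{ in }L^1(\Omega)\}.
\]
For bounded $a$ we also use the total variation of \cite{AB,MNT2},
\[
|Dv|_a=\sup\Big\{\int_\Omega v\,\nabla\cdot b:\ |b|\leq a,\ \nabla\cdot b\in L^n(\Omega),\ \mathrm{supp}\,b\Subset\Omega\Big\}.
\]

\begin{theorem}\label{unique}
(Uniqueness). Let $(V,\rho,u,J)$ generate $(f,a)$, and assume (T). Then $u$ minimizes $F$ over $H^1_f$ and $\overline F$ over $L^1(\Omega)$, and the following hold.
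\begin{enumerate}
\item Every minimizing sequence for $F$ in $H^1_f$ converges to $u$ in measure on $P$.
\item Every minimizer of $\overline F$ equals $u$ a.e. on $P$. It also equals $u$ a.e. on every connected open set $O\subset\Omega$ with $|O\cap P|>0$ on which $a$ is locally bounded away from zero.
\item If $a\in L^\infty(\Omega)$, then $u$ minimizes $F$ over $W^{1,1}_f$ and $|Dv|_a$ over $BV_f$, and part 2 applies to every minimizer of either problem.
\item If $(\tilde V,\tilde\rho,\tilde u,\tilde J)$ also generates $(f,a)$, then $\tilde\rho=\rho$ a.e. on $\{a>0\}$. If $\tilde V=V$, then $\tilde u=u$ in all of $D$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
Up to null sets, the data therefore split $\{a>0\}$ into $P$, where $\sigma=a/|\nabla u|$, and a perfectly conducting remainder. Nothing more can be said about $\rho$, since it can be changed freely on $\{a=0\}$ without affecting the data. If $n=2$, $V=\emptyset$, $\sigma$ is bounded and $f$ is not constant, then $u$ is the real part of a nonconstant quasiregular map. Hence $a>0$ a.e. \cite{AIM}, and $\sigma$ is determined a.e. in $\Omega$.
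\end{remark}

Neither (T) nor the boundedness of $a$ in part 3 can be omitted.

\begin{theorem}\label{necessary}
(Necessity of the hypotheses).
\begin{enumerate}
\item Let $\partial\Omega$ and $\partial V$ be smooth, and suppose that (T) fails. Then there are a smooth $f$ and two positive conductivities in $C^\infty(\overline D)$ which produce the same current $J$, and which differ on a nonempty open set where $J\neq0$.
\item There are a measurable conductivity on a square, bounded above and away from zero, and $f\in H^{1/2}$, such that the potential does not minimize $F$ over $W^{1,1}_f$.
\end{enumerate}
\end{theorem}

The statement in the arXiv version of \cite{MNT} does not impose (T). Part 1 shows that it must be added, already for two insulating discs in the plane. Part 2 shows that the $W^{1,1}$ formulation of \cite{MNT} does not extend verbatim to $\sigma\in L^\infty$, which is why we use $\overline F$.

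We turn to stability. Fix $0<\lambda<\Lambda$ and $0<\gamma\leq1$. We call $(V,\rho,u,J)$ \emph{regular} if (T) holds, $f\in C^\gamma(\partial\Omega)$, and there is a Lipschitz open set $U$, possibly empty, such that $\overline U\subset D$, $G=D\setminus\overline U$ is connected, $\rho=0$ in $U$, and $\lambda\leq1/\rho\leq\Lambda$ in $G$. The conductivity is still only measurable.

\begin{theorem}\label{growth}
(Stability with unknown inclusions). Let $(f,a)$ be generated by a regular $(V,\rho,u,J)$. Then for all $v\in H^1_f$
\begin{equation}\label{gr}
\int_\Omega a|\nabla u|\,|v-u|\,dx\leq C\,F(v)^{1/2}\big(F(v)-F(u)\big)^{1/2},
\end{equation}
where $C$ depends only on $\Omega,U,V,\lambda,\Lambda,\gamma$ and $\|f\|_{C^\gamma}$. If $(f,\tilde a)$ is any admissible pair, with any inclusions and with potential $\tilde u$, then
\begin{equation}\label{gr2}
\int_\Omega a|\nabla u|\,|\tilde u-u|\,dx\leq C\|a\|_2^{1/2}\big(\|\nabla u\|_2+\|\nabla\tilde u\|_2\big)\|a-\tilde a\|_2^{1/2}.
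\end{equation}
\end{theorem}

\begin{theorem}\label{stable}
(Sharp stability). Suppose that there are no inclusions. Let $\lambda\leq\sigma,\tilde\sigma\leq\Lambda$ be measurable, with potentials $u,\tilde u$ and currents $J,\tilde J$ for the same $f\in C^\gamma(\partial\Omega)\cap H^{1/2}(\partial\Omega)$. Let $0\leq s\leq1$, and assume that $\psi=\tilde\sigma/\sigma$ satisfies
\[
|\psi(x)-\psi(y)|\leq M|x-y|^s,\qquad x,y\in\Omega,
\]
which is no restriction when $s=0$. Then, with $a=|J|$ and $\delta=\||J|-|\tilde J|\|_2$,
\begin{align}
\|J-\tilde J\|_2+\|a(u-\tilde u)\|_2&\leq C\delta^{\frac{1+s}{2+s}},\label{st1}\\
\|\nabla(u-\tilde u)\|_2+\|a(\sigma-\tilde\sigma)\|_2&\leq C\delta^{\frac{s}{2+s}},\label{st2}
\end{align}
where $C$ depends only on $\Omega,\lambda,\Lambda,\gamma,s,M$ and $\|f\|_{C^\gamma}+\|f\|_{H^{1/2}}$. For every $\Omega$ and $s$, the exponent is optimal for each of the four terms, even when $\sigma\equiv1$ and $f=x_1$.
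\end{theorem}

\begin{remark}\rm
Only the ratio of the conductivities is assumed to be H\"older continuous. The proof also gives the unweighted bound $\|u-\tilde u\|_4^2\leq C\delta^{(1+s)/(2+s)}$, which we do not claim to be optimal. For $s>1$ the estimates (\ref{st1}) and (\ref{st2}) remain true if $a$ is bounded away from zero and the hypothesis on $\psi$ is replaced by a bound on $\|u-\tilde u\|_{H^{1+s}}$, because (\ref{X}) below then follows from (\ref{aw}) by interpolation. We do not know whether they hold for $s>1$ in the presence of critical points.
\end{remark}

\section{Unique determination of the potential and the conductivity}

This section contains the proof of Theorem \ref{unique}. We begin with a quantitative form of the calibration argument of \cite{NTT,MNT}. We identify vectors with $1$-forms, so that $|p\wedge q|$ is the area of the parallelogram spanned by $p$ and $q$.

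\begin{proposition}\label{calib}
If $(V,\rho,u,J)$ generates $(f,a)$ and $v\in H^1_f$, then $F(v)\geq F(u)$ and
\begin{equation}\label{wedge}
\int_D|\nabla v\wedge\nabla u|\,dx\leq\|\rho\|_{L^\infty(D)}\big(2F(v)(F(v)-F(u))\big)^{1/2}.
\end{equation}
\end{proposition}
{\bf Proof:} Since $\int_\Omega J\cdot\nabla(v-u)=0$, (\ref{ohm}) gives
\[
F(v)-F(u)=\int_\Omega(a|\nabla v|-J\cdot\nabla v)\,dx,
\]
and the integrand is nonnegative. On $P$ we have $J=a\nabla u/|\nabla u|$. The inequality $\sin^2t\leq2(1-\cos t)$ therefore yields
\[
|\nabla v\wedge\nabla u|^2\leq2\rho^2\,a|\nabla v|\,(a|\nabla v|-J\cdot\nabla v)
\]
on $P$, and this is trivial on $D\setminus P$. Now apply the Cauchy--Schwarz inequality. \hfill$\Box$\\

We shall use the fact that smooth forms and forms with distributional coefficients compute the same cohomology \cite{dR}.

\begin{lemma}\label{rigid}
Assume (T) and let $0\leq\theta\in L^\infty(\Omega)$. If the form $\omega=\theta\,du$, extended by zero outside $\Omega$, is closed in $\R^n\setminus\overline V$, then $\theta=0$ a.e. on $P$.
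\end{lemma}
{\bf Proof:} Let $N$ be an open exterior collar of $\partial\Omega$ (see the Appendix), and let $D'=D\cup\partial\Omega\cup N$. By (T), restriction from $D'$ to $N$ is injective on first cohomology. Since $\omega=0$ in $N$, we have $\omega=dg$ in $D'$ for some distribution $g$. As $\omega\in L^2$ and $D$ is Lipschitz, $g\in H^1_{loc}(D')\cap H^1(D)$. The function $g$ is constant on the connected set $N$, and we take this constant to be zero. After extension over $V$, we have $g\in H^1_0(\Omega)$. Since $J=0$ in $V$,
\[
0=\int_\Omega J\cdot\nabla g\,dx=\int_D\theta\,a|\nabla u|\,dx.
\]
By (\ref{ohm}), $a|\nabla u|>0$ a.e. on $P$. \hfill$\Box$

\begin{lemma}\label{bv}
If $a\in L^\infty(\Omega)$ and $v\in BV_f$, then $\overline F(v)\leq|Dv|_a$.
\end{lemma}
{\bf Proof:} This is a standard duality argument; compare \cite{AB}. The functional $w\mapsto\overline F(u+w)$ is convex and lower semicontinuous on $L^1(\Omega)$. It is therefore the supremum of its affine minorants $c+\int qw$, $q\in L^\infty(\Omega)$. For such a minorant,
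\[
\int_\Omega qw\leq\|a\nabla u+a\nabla w\|_1-c\qquad\hbox{for all }w\in H^1_0(\Omega).
\]
Scaling $w$ shows that $a\nabla w\mapsto\int qw$ is a well defined linear functional. By the Hahn--Banach theorem it extends to a linear functional on $L^1(\Omega;\R^n)$ dominated by the convex function $p\mapsto\|a\nabla u+p\|_1-c$. The extension has the form $\int e\cdot p$ with $|e|\leq1$. Put $b=ae$. Then $|b|\leq a$ and $-\nabla\cdot b=q$, and the choice $p=-a\nabla u$ gives $c\leq\int b\cdot\nabla u$.

Now let $w=v-u$. Take cutoffs $\chi_\epsilon\in C_c^\infty(\Omega;[0,1])$, equal to one at distance more than $\epsilon$ from $\partial\Omega$, with $|\nabla\chi_\epsilon|\leq C/\epsilon$. Since $w\in BV(\Omega)$ has zero trace, $\int|w||\nabla\chi_\epsilon|\to0$. Hence
\begin{align*}
c+\int_\Omega qw&\leq\lim_{\epsilon\to0}\int_\Omega\chi_\epsilon(b\cdot\nabla u-w\nabla\cdot b)\\
&=\lim_{\epsilon\to0}\int_\Omega\big(-v\,\nabla\cdot(\chi_\epsilon b)+w\,b\cdot\nabla\chi_\epsilon\big)\leq|Dv|_a.
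\end{align*}
Taking the supremum over the minorants proves the lemma. \hfill$\Box$\\

{\bf Proof of Theorem \ref{unique}:} By Proposition \ref{calib}, $u$ minimizes $F$ over $H^1_f$, and $\min\overline F=\overline F(u)=F(u)$.

1. Let $v_k$ be a minimizing sequence. Put $w_k=v_k-u$ and $h_k=\min\{1,|w_k|\}\in H^1_0(\Omega)$. Approximating $h_k$ by test functions, we see that the zero extensions satisfy $d(h_k\,du)=dh_k\wedge du$ in $\R^n$. Moreover $|\nabla h_k\wedge\nabla u|\leq|\nabla v_k\wedge\nabla u|$. By (\ref{wedge}),
\[
d(h_k\,du)\to0\quad\hbox{in }L^1(\R^n\setminus\overline V).
\]
Thus every weak-$*$ limit point $\theta$ of $(h_k)$ in $L^\infty(\Omega)$ satisfies the hypotheses of Lemma \ref{rigid}. It follows that $\int_Ph_k\to0$, which is the assertion.

2. A minimizer $v$ of $\overline F$ is the $L^1$ limit of a minimizing sequence $v_k$, so $v=u$ a.e. on $P$. Fix $\epsilon>0$, let $T$ be truncation at the levels $\pm\epsilon$, and let $E_k=\{|w_k|>\epsilon\}$. Then
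\[
F(u)\leq F(u+Tw_k)=F(v_k)-\int_{E_k}a|\nabla v_k|+\int_{E_k}a|\nabla u|,
\]
and so
\[
\int_\Omega a|\nabla(w_k-Tw_k)|\leq F(v_k)-F(u)+2\int_{E_k}a|\nabla u|.
\]
The right side tends to zero by part 1, because $a|\nabla u|$ is integrable and vanishes outside $P$. With $w=v-u$, the function $w-Tw$ is therefore constant on $O$. It vanishes on $O\cap P$, so $|w|\leq\epsilon$ a.e. on $O$. Let $\epsilon\to0$.

3. By Lemma \ref{bv}, $F(u)\leq\overline F(v)\leq|Dv|_a$ on $BV_f$. Integration by parts gives $|Dv|_a\leq F(v)$ on $W^{1,1}_f$. So both problems have minimum $F(u)$, attained at $u$, and their minimizers minimize $\overline F$.

4. By Proposition \ref{calib}, $\tilde u$ minimizes $F$ over $H^1_f$. Hence $\tilde u=u$ and $\nabla\tilde u=\nabla u$ a.e. on $P$. It follows that
\[
\int_{\Omega\setminus P}a|\nabla\tilde u|=F(\tilde u)-F(u)=0.
\]
Thus $\nabla\tilde u=\nabla u$ a.e. on $\{a>0\}$, and $\tilde\rho=\rho$ there by (\ref{ohm}). If $\tilde V=V$, both gradients vanish a.e. on $D\cap\{a=0\}$. Then $\tilde u-u$ is constant in $D$, and it is zero on $\partial\Omega$. \hfill$\Box$

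\begin{remark}\rm
The current may be unbounded at corners and edges even if $\sigma$ is smooth. The $W^{1,1}$ statement in part 3 remains true if $a$ is locally bounded on $\overline\Omega\setminus Z$, where $Z$ is compact and has zero $H^1$ capacity. To see this, let $v=u+w\in W^{1,1}_f$ with $F(v)<\infty$. Truncate $w$, and then multiply it by Lipschitz cutoffs $0\leq\chi_j\leq1$ which vanish near $Z$ and satisfy $\chi_j\to1$ a.e. and $\|\nabla\chi_j\|_2\to0$. This changes $v$ in $L^1$, and $F(v)$, arbitrarily little. Since $a$ is bounded on the support of $\chi_j$, approximation of $w$ in $W^{1,1}$ by test functions now gives $\overline F(v)\leq F(v)$.
\end{remark}

\section{The reconstruction is H\"older stable}

Here we prove Theorems \ref{growth} and \ref{stable}. The main step is a Poincar\'e inequality which involves only derivatives tangent to the equipotential sets. It holds because the current has a bounded vector potential, even when the current itself is unbounded.

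\begin{proposition}\label{poincare}
Let $(V,\rho,u,J)$ be regular. Then for all $h\in H^1_0(\Omega)\cap L^\infty(\Omega)$
\begin{equation}\label{PI}
\Big|\int_\Omega h\,a|\nabla u|\,dx\Big|\leq K\int_D|\nabla h\wedge\nabla u|\,dx,
\end{equation}
where $K=C(\Omega,U,V,\lambda,\Lambda,\gamma)\|f\|_{C^\gamma}$.
\end{proposition}
{\bf Proof:} Write $L=\|f\|_{C^\gamma}$. Testing $\nabla\cdot J=0$ with $(\pm u-L)_+$ gives $|u|\leq L$ in $D$. In $G$ the function $u$ solves a uniformly elliptic equation. It equals $f$ on $\partial\Omega$, is locally constant on $\partial U$, and has zero conormal derivative on $\partial V$. The De Giorgi--Nash estimates \cite[Theorems 8.24 and 8.29]{GT}, with flattening and even reflection near $\partial V$, give $\|u\|_{C^\alpha(\overline G)}\leq CL$ for some $\alpha\in(0,1)$.

We claim that
\begin{equation}\label{morrey}
\int_{G\cap B(x,r)}|J|\,dy\leq CL\,r^{n-1+\alpha}\qquad\hbox{for all }x\in\R^n,\ r>0.
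\end{equation}
If $B(x,2r)\subset G$, this follows from Caccioppoli's inequality. Otherwise the Whitney cubes of $G$ which meet $B(x,r)$ have dyadic sides $\ell\leq Cr$. At most $C(r/\ell)^{n-1}$ of them have side $\ell$, since $G$ is Lipschitz. By Caccioppoli's inequality each contributes at most $CL\ell^{n-1+\alpha}$, and summation gives (\ref{morrey}).

The $(n-1)$-form $*J$ is closed in $\Omega$, hence exact, because $H_{n-1}(\Omega)=0$. It vanishes in $V$. By (\ref{morrey}) and Lemma \ref{potential} of the Appendix, applied in $\Omega\setminus\overline U$, there is an $(n-2)$-form $B$ on $\R^n$ with
\begin{equation}\label{B}
dB=*J\ \hbox{ in }\Omega\setminus\overline U,\qquad dB\in L^2(\R^n),\qquad\|B\|_{L^\infty(\R^n)}\leq CL.
\end{equation}

We can arrange in addition that $B=0$ in $V$. Note first that $B$ is closed in $V$. By (\ref{T2}), we may fix finitely many smooth compactly supported forms, closed in $\Omega$, whose classes form a basis of the cohomology of $V$ in degree $n-2$. Subtract from $B$ the combination which has the same class in $V$ as $B$. By Poincar\'e duality its coefficients are integrals of $B$ against fixed test forms, so they are bounded by $CL$. If $n=2$, we now have $B=0$ in $V$. If $n\geq3$, then $B$ is exact in $V$. Lemma \ref{potential} gives a form $\tau$ with $d\tau=B$ in $V$ and $|d\tau|\leq CL$ in $\R^n$, and we replace $B$ by $B-d\tau$. Both changes preserve (\ref{B}).

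For $h\in C_c^\infty(\Omega)$ and smooth $u$, the definition of $dB$ gives
\[
\int_\Omega h\,du\wedge dB=\int_\Omega dh\wedge du\wedge B.
\]
Since $B\in L^\infty$ and $dB\in L^2$, this extends by approximation to $u\in H^1$ and $h\in H^1_0\cap L^\infty$. The left side is $\int h\,a|\nabla u|$, because $du=0$ in $U$. The right side is bounded as in (\ref{PI}), because $B=0$ in $V$. \hfill$\Box$\\

{\bf Proof of Theorem \ref{growth}:} Apply (\ref{PI}) to $h=\min\{m,|v-u|\}$, use (\ref{wedge}), and let $m\to\infty$. This proves (\ref{gr}). By Proposition \ref{calib}, $\int\tilde a|\nabla\tilde u|\leq\int\tilde a|\nabla u|$. Hence
\[
F(\tilde u)-F(u)\leq\int_\Omega(a-\tilde a)(|\nabla\tilde u|-|\nabla u|)\leq\|a-\tilde a\|_2\big(\|\nabla u\|_2+\|\nabla\tilde u\|_2\big).
\]
Since $F(\tilde u)\leq\|a\|_2\|\nabla\tilde u\|_2$, (\ref{gr2}) follows. \hfill$\Box$\\

{\bf Proof of Theorem \ref{stable}:} Put $\tilde a=|\tilde J|$, $w=u-\tilde u$, $\eta=\|J-\tilde J\|_2$ and $X=\|\nabla w\|_2$. The energy estimate bounds $\|a\|_2$, $\delta$ and $X$ by a constant, and $w\in H^1_0\cap L^\infty$.

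\emph{The potential.} We have $\nabla w\wedge\nabla u=\tilde\sigma^{-1}(J-\tilde J)\wedge\nabla u$. Hence (\ref{PI}) with $h=w^2$ gives
\[
\lambda\|w\nabla u\|_2^2\leq\frac{2K}{\lambda}\int_\Omega|w||\nabla u||J-\tilde J|\leq\frac{2K}{\lambda}\|w\nabla u\|_2\,\eta .
\]
Therefore
\begin{equation}\label{aw}
\|aw\|_2\leq\Lambda\|w\nabla u\|_2\leq C\eta.
\end{equation}
By symmetry $\|w\nabla\tilde u\|_2\leq C\eta$. So $\|w\|_4^2\leq C\|\nabla(w^2)\|_2\leq C\eta$, and we may assume that $\eta>0$.

\emph{The gradient.} We claim that
\begin{equation}\label{X}
X\leq C\eta^{s/(1+s)}.
\end{equation}
This is clear if $s=0$. If $s>0$, extend $\psi$ to $\R^n$ with the same H\"older constant and mollify it at scale $r$. The resulting function $\zeta$ satisfies $|\psi-\zeta|\leq Mr^s$ and $|\nabla\zeta|\leq CMr^{s-1}$. Since $\tilde\sigma\nabla w=\psi J-\tilde J$ and both currents are divergence free,
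\[
\lambda X^2\leq\int_\Omega\psi J\cdot\nabla w=\int_\Omega(\psi-\zeta)J\cdot\nabla w-\int_\Omega wJ\cdot\nabla\zeta\leq Cr^sX+Cr^{s-1}\eta,
\]
where we used (\ref{aw}). The choice $r=\eta^{1/(1+s)}$ proves (\ref{X}).

\emph{The current.} The next step refines an argument of \cite[Section 2]{LM} by retaining the factor $X$. We have the pointwise identities
\begin{align*}
(J-\tilde J)\cdot\nabla w&=(a-\tilde a)(|\nabla u|-|\nabla\tilde u|)+\Big(\frac1\sigma+\frac1{\tilde\sigma}\Big)(a\tilde a-J\cdot\tilde J),\\
|J-\tilde J|^2&=(a-\tilde a)^2+2(a\tilde a-J\cdot\tilde J).
\end{align*}
The left side of the first has integral zero, and $a\tilde a\geq J\cdot\tilde J$. Thus
\[
\eta^2\leq\delta^2+\Lambda\delta X\leq\delta^2+C\delta\,\eta^{s/(1+s)}.
\]
As $\delta\leq C$, this gives $\eta\leq C\delta^{(1+s)/(2+s)}$. Now (\ref{st1}) follows from (\ref{aw}). The estimate (\ref{st2}) follows from (\ref{X}) and the identity $(\tilde\sigma-\sigma)\nabla u=\tilde\sigma\nabla w+\tilde J-J$.

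\emph{Optimality.} Let $\sigma=1$ and $u=f=x_1$, and write $\nabla'$ for the gradient in $(x_2,\dots,x_n)$. Fix a nonzero $\chi\in C_c^\infty(\Omega;[0,1])$ and a small $\epsilon_0>0$. For large $k$ put
\[
\epsilon=\epsilon_0k^{-s},\qquad v=x_1+\epsilon k^{-1}\chi(x)\sin kx_1,\qquad\tilde\sigma=1/\partial_1v.
\]
Then $|\tilde\sigma-1|\leq C\epsilon$ and $|\nabla\tilde\sigma|\leq C\epsilon k$, so the hypotheses hold with $M=C\epsilon_0$. We have
\[
\tilde\sigma\nabla v=(1,R),\qquad R=\frac{\epsilon\sin kx_1}{k(1+\epsilon\chi\cos kx_1)}\nabla'\chi+O(\epsilon k^{-2}).
\]
The function
\[
S(x,t)=\int_0^t\frac{\sin y}{1+\epsilon\chi(x)\cos y}\,dy
\]
is periodic in $t$, so $S$ and $\nabla_xS$ are uniformly bounded. Put $H=\epsilon k^{-2}S(x,kx_1)\nabla'\chi$. The field $Y=(1-\nabla'\cdot H,\partial_1H)$ is divergence free, and $\tilde\sigma\nabla v-Y=O(\epsilon k^{-2})$. Since
\[
\int_\Omega\tilde\sigma|\nabla(v-\tilde u)|^2=\int_\Omega(\tilde\sigma\nabla v-Y)\cdot\nabla(v-\tilde u),
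\]
we get $\|v-\tilde u\|_{H^1}=O(\epsilon k^{-2})$. Also $|(1,R)|=1+O(\epsilon^2k^{-2})$. Consequently $\delta\leq Ck^{-2-s}$. On the other hand, the formulas for $R$, $v$ and $\tilde\sigma$ give, for large $k$,
\[
\|J-\tilde J\|_1,\ \|u-\tilde u\|_1\geq ck^{-1-s},\qquad
\|\nabla(u-\tilde u)\|_1,\ \|\sigma-\tilde\sigma\|_1\geq ck^{-s}.
\]
Letting $k\to\infty$ shows that no exponent can be increased. \hfill$\Box$\\

For $s=0$ this example also shows that the exponent in (\ref{gr2}) is optimal, and that a bounded measurable conductivity, although uniquely determined, does not depend continuously in $L^1$ on the data.

\section{The hypotheses of the uniqueness theorem are necessary}

{\bf Proof of Theorem \ref{necessary}, part 1:} We produce a family of equipotential surfaces which do not reach $\partial\Omega$, and reparametrize the potential there. Reparametrization is also the source of non-uniqueness for other boundary conditions \cite{KKSY,NTV}.

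Since (T) fails, there is a smooth map $\vartheta:\overline D\to\R/\mathbb Z$ which vanishes near $\partial\Omega$ and has nonzero degree on some loop. Let $t\neq0$ be a regular value of $\vartheta$ and of $\vartheta|_{\partial V}$. The loop has nonzero intersection number with some component $\Sigma$ of $\vartheta^{-1}(t)$. So $\Sigma$ is a compact two-sided hypersurface, disjoint from $\partial\Omega$, with $\partial\Sigma\subset\partial V$, which does not separate $D$. Identify a neighborhood of $\Sigma$ in $\overline D$ with $\Sigma\times[-3,3]$.

The complement of this neighborhood is connected. In it, join the faces $\Sigma\times\{\pm3\}$ to $\partial\Omega$ by two disjoint arcs. This is possible also for $n=2$, since an arc joining two different boundary components does not disconnect a surface. Attach thin tubes around the arcs to $\Sigma\times(1,3)$ and $\Sigma\times(-3,-1)$. We obtain Lipschitz domains $G_\pm\subset D$ with disjoint closures, each with an open piece of $\partial\Omega$ in its boundary.

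Choose $\varphi\in C^\infty(\overline D)$ equal to $\pm1$ near $\overline{G_\pm}$. Choose a smooth $\chi\geq0$ which equals one on $G_\pm$ and is supported where $\nabla\varphi=0$. Let $u_k$ be the potential for $\sigma_k=1+k\chi$ and $f=\varphi|_{\partial\Omega}$. By Dirichlet's principle, $\int_D\sigma_k|\nabla u_k|^2\leq\int_D|\nabla\varphi|^2$. Poincar\'e's inequality then gives $u_k\to\pm1$ in $H^1(G_\pm)$. In $G_\pm$ the function $u_k$ is harmonic, with zero normal derivative on $\partial V$, so the convergence is uniform on $\Sigma\times\{\pm2\}$. Fix $k$ such that $u=u_k$ satisfies $\pm u>1/2$ there, and put $\sigma=\sigma_k$.

Let $\Phi$ be a diffeomorphism of $\R$, different from the identity, with $\Phi(t)=t$ for $|t|\geq1/2$. Define
\[
\tilde u=\Phi(u),\qquad\tilde\sigma=\sigma/\Phi'(u)\qquad\hbox{in }\Sigma\times(-2,2),
\]
and let $\tilde u=u$, $\tilde\sigma=\sigma$ elsewhere. These functions are smooth, $\tilde u=f$ on $\partial\Omega$, and $\tilde\sigma\nabla\tilde u=\sigma\nabla u$. In the interior of $\Sigma\times(-2,2)$ the function $u$ takes every value in $(-1/2,1/2)$. By Sard's theorem one of these is a regular value at which $\Phi'\neq1$. Near a corresponding point, $J\neq0$ and $\tilde\sigma\neq\sigma$. \hfill$\Box$\\

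{\bf Proof of Theorem \ref{necessary}, part 2:} We make the current cross a line through a set of length zero. For matrix coefficients this is the construction of Caffarelli, Fabes and Kenig \cite{CFK}; we first make it isotropic. Let $\Omega=(-1,1)^2$ and $\Omega^+=\Omega\cap\{y>0\}$.

Beurling and Ahlfors \cite{BA} constructed an increasing homeomorphism $\kappa$ of $\R$ for which $\mu_0=d\kappa$ is doubling and singular. They also showed that
\[
u_0(x,y)=\frac12\int_0^1\big(\kappa(x+ty)-\kappa(x-ty)\big)\,dt
\]
is the imaginary part of a quasiconformal map of the upper half plane which extends $\kappa$. Thus $u_0\in H^1(\Omega^+)$ solves $\nabla\cdot A_0\nabla u_0=0$ for a symmetric uniformly elliptic matrix $A_0$, and $0<u_0(x,y)\leq\mu_0([x-y,x+y])$.

By the theorem of Marino and Spagnolo \cite{MSp}, $A_0$ is a $G$-limit of scalar coefficients $\beta_m$ with values in a fixed interval $[\lambda,\Lambda]\subset(0,\infty)$. Let $Q_1,Q_2,\dots$ be the closed Whitney squares of $\Omega^+$. Define $A_j$ inductively by replacing $A_{j-1}$ with $\beta_{m_j}I$ on $Q_j$, and let $u_j>0$ solve $\nabla\cdot A_j\nabla u_j=0$ with the boundary values of $u_0$. Since $G$-convergence is local \cite{JKO}, $u_j\to u_{j-1}$ weakly in $H^1$ as $m_j\to\infty$. The convergence is locally uniform by the De Giorgi--Nash estimate. So we can choose $m_j$ such that
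\[
u_j\leq(1+2^{-j})u_{j-1}
\]
near $Q_j$. By the maximum principle the same inequality holds in all of $\Omega^+$. The $A_j$ converge a.e. to a scalar $\sigma\in[\lambda,\Lambda]$. Hence the $u_j$ converge in $H^1$ to a solution $u$ for $\sigma$, with $0<u\leq Cu_0$. Extend $\sigma$ evenly and $u$ oddly in $y$. Then $u$ is a solution in $\Omega$; let $f$ be its trace, $J=\sigma\nabla u$ and $a=|J|$.

Since $u_+$ is a subsolution, there is a measure $\mu\geq0$ on $\Omega\cap\{y=0\}$ with
\begin{equation}\label{mu}
\int_{\Omega^+}J\cdot\nabla\varphi=-\int\varphi\,d\mu
\end{equation}
for Lipschitz $\varphi$ with compact support in $\Omega$. By the strong maximum principle, $\mu\neq0$. For discs $B_r$ centered on the axis with $B_{2r}\subset\Omega$, Caccioppoli's inequality and doubling give
\begin{equation}\label{cacc}
\mu(B_{r/2})\leq\frac Cr\int_{B_r}a\leq C\sup_{B_{2r}}|u|\leq C\mu_0(B_{r/2}).
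\end{equation}
So $\mu$ is singular, and there is a compact $Z\subset(-1,1)$ of length zero with $\mu(Z)>0$.

Let $\{\varphi_I\}$ be a partition of unity associated with the Whitney intervals $I$ of $\R\setminus Z$, with $|\varphi_I'|\leq C/|I|$. Let $\chi\in C_c^\infty(\Omega)$ equal one on $Z\times\{0\}$ and be supported in a sufficiently small neighborhood of this set. Put
\[
z_I=\chi\,\varphi_I(x)\,(1-|y|/|I|)_+ .
\]
Then $\|z_I\|_{W^{1,1}}\leq C|I|$, and $\int a|\nabla z_I|\leq C\mu_0(I)$ by (\ref{cacc}). Both bounds are summable over the intervals with $z_I\not\equiv0$. Thus $w=\chi-\sum z_I$ belongs to $W^{1,1}(\Omega^+)$, and $a|\nabla w|$ is integrable there. The trace of $w$ vanishes, because $Z$ has length zero. Extended by zero, $w$ lies in $W^{1,1}_0(\Omega)$. Dominated convergence and (\ref{mu}) give
\[
\frac{d}{dt}F(u+tw)\Big|_{t=0}=\int_{\Omega^+}J\cdot\nabla w=-\int\chi\,d\mu+\sum_I\int\chi\varphi_I\,d\mu=-\mu(Z)<0.
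\]
Hence $u$ does not minimize $F$ over $W^{1,1}_f$. \hfill$\Box$

\section{Appendix: Bounded potentials on Lipschitz sets}

A bounded Lipschitz open set $O$ has a two-sided collar (see \cite{Li}). This is a bi-Lipschitz map $\Psi$ of $\partial O\times[-3,3]$ onto a neighborhood of $\partial O$, such that $\Psi(x,0)=x$, and $\Psi(x,t)\in O$ exactly when $t<0$. We put $O_t=O\cup\Psi(\partial O\times[0,t))$ for $0<t\leq3$. The inclusion $O\subset O_t$ is a homotopy equivalence.

\begin{lemma}\label{potential}
Let $1\leq k\leq n-1$ and $0<\alpha\leq1$. Let $\beta\in L^2(O)$ be an exact $k$-form such that
\[
\int_{O\cap B(x,r)}|\beta|\leq Lr^{n-1+\alpha}\qquad\hbox{for all }x\in\R^n,\ r>0.
\]
Then there is a compactly supported $(k-1)$-form $\tau$ on $\R^n$ with $d\tau=\beta$ in $O$, $d\tau\in L^2(\R^n)$ and $|\tau|\leq C(O,\alpha)L$. If $\beta$ is bounded, $\tau$ can be chosen with $|\tau|+|d\tau|\leq C(O)\|\beta\|_{L^\infty(O)}$.
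\end{lemma}
{\bf Proof:} Let $\pi:O_3\to\overline O$ be the identity on $O$ and the reflection $\Psi(x,t)\mapsto\Psi(x,-t)$ outside $O$. Put $\bar\beta=\pi^*\beta$. This form is in $L^2$ and satisfies the same integral bound, with constant $CL$. Since $O$ is Lipschitz, there are forms $\beta_j$, smooth on $\overline O$, with $\beta_j\to\beta$ and $d\beta_j\to0$ in $L^2(O)$. As $d\pi^*\beta_j=\pi^*d\beta_j$, the form $\bar\beta$ is closed in $O_3$. It is exact in $O$, hence in $O_3$.

Take $\chi\in C_c^\infty(O_3)$ equal to one on $O_2$, and let $E$ be the fundamental solution of $-\Delta=dd^*+d^*d$. Then
\[
\chi\bar\beta=d\tau_1+\xi,\qquad\tau_1=d^*\big(E*(\chi\bar\beta)\big),\qquad\xi=d^*\big(E*(d\chi\wedge\bar\beta)\big).
\]
Summation over dyadic annuli gives
\[
|\tau_1(x)|+|\xi(x)|\leq C\int_{O_3}\frac{|\bar\beta(y)|}{|x-y|^{n-1}}\,dy\leq CL.
\]
In $O_2$ the form $\xi$ is harmonic, so each of its derivatives is locally bounded by a multiple of $L$. It is also exact there, since $\xi=\bar\beta-d\tau_1$. The smooth exact forms on $O_2$ are the closed forms with vanishing periods, so they form a closed subspace of the Fr\'echet space of smooth forms. By the open mapping theorem, $\xi=d\tau_2$ in $O_2$ with $|\tau_2|\leq CL$ on $\overline{O_1}$.

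Finally take $\chi_1\in C_c^\infty(O_1)$ equal to one on $O$, and put $\tau=\chi_1(\tau_1+\tau_2)$. Then
\[
d\tau=\chi_1\bar\beta+d\chi_1\wedge(\tau_1+\tau_2),
\]
and the assertions follow. For bounded $\beta$ we take $\alpha=1$ and $L=C\|\beta\|_{L^\infty(O)}$. \hfill$\Box$

\begin{thebibliography}{99}
\small

\bibitem{AB} M. Amar and G. Bellettini, A notion of total variation depending on a metric with discontinuous coefficients, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 11 (1994), 91--133.

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.

\bibitem{BA} A. Beurling and L. Ahlfors, The boundary correspondence under quasiconformal mappings, Acta Math. 96 (1956), 125--142.

\bibitem{CFK} L. Caffarelli, E. Fabes and C. Kenig, Completely singular elliptic-harmonic measures, Indiana Univ. Math. J. 30 (1981), 917--924.

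\bibitem{dR} G. de Rham, \emph{Differentiable Manifolds}, Springer, 1984.

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Ha} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{HMN} N. Hoell, A. Moradifam and A. Nachman, Current density impedance imaging of an anisotropic conductivity in a known conformal class, arXiv:1302.7044.

\bibitem{JMN} R. Jerrard, A. Moradifam and A. Nachman, Existence and uniqueness of minimizers of general least gradient problems, arXiv:1305.0535.

\bibitem{JKO} V. Jikov, S. Kozlov and O. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{Joy} M. Joy, G. Scott and M. Henkelman, In vivo detection of applied electric currents by magnetic resonance imaging, Magn. Reson. Imaging 7 (1989), 89--94.

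\bibitem{KKSY} S. Kim, O. Kwon, J. K. Seo and J.-R. Yoon, On a nonlinear partial differential equation arising in magnetic resonance electrical impedance tomography, SIAM J. Math. Anal. 34 (2002), 511--526.

\bibitem{Li} M. Licht, Smoothed projections over weakly Lipschitz domains, Math. Comp. 88 (2019), 179--210.

\bibitem{LM} R. Lopez and A. Moradifam, Stability of current density impedance imaging, arXiv:1905.12860.

\bibitem{MSp} A. Marino and S. Spagnolo, Un tipo di approssimazione dell'operatore $\sum D_i(a_{ij}(x)D_j)$ con operatori $\sum D_j(\beta(x)D_j)$, Ann. Scuola Norm. Sup. Pisa 23 (1969), 657--673.

\bibitem{MS} C. Montalto and P. Stefanov, Stability of coupled-physics inverse problems with one internal measurement, Inverse Problems 29 (2013), 125004.

\bibitem{MT} C. Montalto and A. Tamasan, Stability in conductivity imaging from partial measurements of one interior current, arXiv:1408.0423.

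\bibitem{MNT} A. Moradifam, A. Nachman and A. Tamasan, Conductivity imaging from one interior measurement in the presence of perfectly conducting and insulating inclusions, arXiv:1112.2002.

\bibitem{MNT2} A. Moradifam, A. Nachman and A. Tamasan, Uniqueness of minimizers of weighted least gradient problems arising in conductivity imaging, arXiv:1404.5992.

\bibitem{MNTim} A. Moradifam, A. Nachman and A. Timonov, A convergent algorithm for the hybrid problem of reconstructing conductivity from minimal interior data, Inverse Problems 28 (2012), 084003.

\bibitem{MO} A. Moradifam and G. Orozco-Fernandez, Quantitative stability of generalized $p$-area minimizing surfaces, arXiv:2605.24317.

\bibitem{NTT} A. Nachman, A. Tamasan and A. Timonov, Recovering the conductivity from a single measurement of interior data, Inverse Problems 25 (2009), 035014.

\bibitem{NTV} A. Nachman, A. Tamasan and J. Veras, A weighted minimum gradient problem with complete electrode model boundary conditions for conductivity imaging, arXiv:1502.04731.

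\end{thebibliography}

\end{document}
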